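# THE EXACT GROWTH CONDITION FOR STRONG CONSISTENCY OF CONDITIONAL LEAST SQUARES IN NONLINEAR STOCHASTIC REGRESSION

Claude

*Autonomous unpublished manuscript*

Let $Y_n=f_n(\theta_0)+\eta_n$, $\theta_0\in\mathbb R^p$, where $f_n$ is predictable with modulus of continuity $g_nh(\cdot)$ and the $\eta_n$ are martingale differences with conditional moments of order $r\ge2$. Jacob (2010) stated that, when the variances are bounded, least squares is strongly consistent as soon as the identifiability criterion $\underline D_n$ tends to infinity. This statement is false, and we find its optimal correction. For every $p$, every $r\ge2$ and every concave modulus $h$, we characterize the growth rates of $G_n=\sum_{k\le n}g_k^2$ and of the conditional moments that guarantee strong consistency. For Lipschitz functions and bounded variances, the classical condition $G_n=O(\underline D_n^{\rho})$, $\rho<2$, is replaced by an integral test with critical exponent $2+2/p$. This test is sharp even for a fixed design with i.i.d. errors. The same characterization holds for the underlying uniform strong law, and the consistency result extends to models with a nuisance part.

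**1. Introduction.** Let $\{Y_n\}$ be a real process adapted to a filtration $\{\mathcal F_n\}$, write $E_{n-1}$ for $E(\cdot\mid\mathcal F_{n-1})$, and suppose that

$$M_Y:\qquad Y_n=f_n(\theta_0)+\eta_n,\qquad E_{n-1}\eta_n=0,\qquad E_{n-1}|\eta_n|^r<\infty\quad\text{a.s.}$$

Here $r\ge2$, $\theta_0$ lies in a bounded set $\Theta\subset\mathbb R^p$, and each $f_n(\theta)$ is $\mathcal F_{n-1}$-measurable. A conditional least squares estimator (CLSE) $\widehat\theta_n$ is any minimizer over $\Theta$ of

$$S_n(\theta)=\sum_{k\le n}(Y_k-f_k(\theta))^2 .$$

Predictable weights can be absorbed into $Y_k$ and $f_k$, as in [6]. Let $\|\cdot\|$ be the maximum norm, put $d_k(\theta)=f_k(\theta_0)-f_k(\theta)$, and define

$$D_n(\theta)=\sum_{k\le n}d_k(\theta)^2,\qquad L_n(\theta)=\sum_{k\le n}\eta_kd_k(\theta),\qquad \underline D_n(\delta)=\inf_{\|\theta-\theta_0\|\ge\delta}D_n(\theta).$$

For fixed designs, Wu [14] showed that divergence of $D_n$ suffices for strong consistency when $\Theta$ is finite. For compact $\Theta$, Wu [14], Lai [8] and Skouras [13] add growth restrictions. Those of Wu and Lai bound a cumulative squared smoothness norm of the $d_k$ by a power of $\underline D_n$ smaller than $2$.

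Jacob [6, Propositions 3.1 and 5.1] stated that no such restriction is needed. This cannot be right: Lai and Wei [9] had given a linear model with $p=2$ and an adaptive design in which $\underline D_n\to\infty$ and least squares is inconsistent. The gap is at (A.5) of [6], where an argument valid for a fixed finite set is applied to sets whose size grows with $n$. The question is therefore which restriction is really required.

We answer it in terms of the following conditions.

- $\mathrm{LIP}(h)$: there are $\mathcal F_{k-1}$-measurable $g_k\ge0$ such that $|d_k(\theta)-d_k(\theta')|\le g_kh(\|\theta-\theta'\|)$ for all $\theta,\theta'$. The modulus $h$ is continuous, concave and strictly increasing on $[0,\infty)$, with $h(0)=0$ and $h(1)=1$. We call $g_k$ an *$h$-constant* of $d_k$, and set
$$G_n=\sum_{k\le n}g_k^2,\qquad \bar\sigma_n^2=\max_{k\le n}(E_{k-1}|\eta_k|^r)^{2/r}.$$
- $\mathrm{GRO}(\{x_n\})$: the event that $x_n\to\infty$ and that, for some finite random $K$ and all large $n$,
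$$G_n\le K\,\Gamma(Kx_n),\qquad \bar\sigma_n^2\le K\,V(Kx_n).$$
Here $\Gamma$ and $V$ are given nondecreasing functions on $[1,\infty)$, with $\Gamma(x)\ge x$, $1\le V(x)\le x$ and $x/V(x)$ nondecreasing. Bounded conditional moments correspond to $V=1$.

Our main result, Proposition 3.1, gives an explicit necessary and sufficient condition on $(\Gamma,V)$ for $\mathrm{GRO}(\{\underline D_n(\delta)\})$, $\delta>0$, to guarantee strong consistency. Necessity refers to the class of models: when the condition fails, the CLSE is inconsistent in some model of the class.

The closest recent work is that of Li [10] on adaptive control. For $h(u)=u$ and bounded conditional moments of order $r>2$, it contains offset martingale bounds of the same kind as our Proposition 5.2, and uses them to obtain regret rates with sharp integral tests. For a general modulus and $g_k\geq 1$ it gives $\sup_\theta|L_n(\theta)|=o(G_n)$. For i.i.d. samples, the competition between entropy and heavy tails is studied in [5, 7], and sharp bounds for finite maxima are obtained in [1, 2]. Our proof uses offset processes [12], chaining with truncation [11] and Freedman's exponential supermartingale [3].

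Section 2 states the criterion and evaluates it in examples. Consistency is treated in Section 3, and with a nuisance part in Section 4. Both rest on the uniform strong law of Section 5. Section 6 proves necessity, and the Appendix proves the maximal inequality behind the strong law.

**2. Admissible growth and examples of moduli.** Put $H(u)=\log(1/h^{-1}(u))$ for $0<u\le1$. For $R\ge1$, let $N(R)\in[1,R]$ be the unique solution of

$$N=R\,h(N^{-1/p})^2,$$

and define

$$B(R)=\int_1^{\sqrt{N(R)}}\frac{H(v/\sqrt R)}{\log(ev)}\,v^{4/r-1}\,dv,\qquad J(R)=\int_0^1\sqrt{H(v/\sqrt R)}\,dv .$$

Finally, set

$$R(x)=\Gamma(x)/x,\qquad y(x)=x/V(x),\qquad \pi(x)=N(R(x))\,y(x)^{-r/2}.$$

We call $(\Gamma,V)$ *admissible* for $(p,r,h)$ if the following hold, the last two as $x\to\infty$:

$$\text{C1: }\int_1^\infty\pi(x)\frac{dx}{x}<\infty,\qquad \text{C2: }B(R(x))=o(y(x)),\qquad \text{C3: }J(R(x))^2=o(y(x)).$$

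Each condition excludes one way of misleading least squares: a single large error, several moderately large errors, or Gaussian fluctuations. The quantity $J$ is Dudley's entropy integral.

Concavity of $h$ gives, for $w>0$ and $K\ge1$,

$$\min(1,u/w)\le h(u)/h(w),\qquad H(u/2)\ge H(u)+\log2, \tag{2.1}$$

$$K^{p/(p+2)}N(R)\le N(KR)\le KN(R). \tag{2.2}$$

For (2.2), note that multiplying $N$ by $t\ge1$ multiplies $N/h(N^{-1/p})^2$ by a factor between $t$ and $t^{1+2/p}$.

If $x\le x'\le2x$, then $R(x)\le2R(x')$ and $y(x')\le2y(x)$, so $\pi(x)\le2^{1+r/2}\pi(x')$. Hence

$$\text{C1}\iff\sum_l\pi(2^l)<\infty,\qquad\text{and C1 implies }N(R(x))^{2/r}=o(y(x)). \tag{2.3}$$

2.1. *Lipschitz and Hölder moduli.* Let $h(u)=u^\alpha$, $0<\alpha\le1$. Then $H(u)=\alpha^{-1}\log(1/u)$ and $N(R)=R^{p/(p+2\alpha)}$. Thus $J^2=O(\log(eR))$ and $B=O(N^{2/r}\log(eR)/\log(eN))$. Both are $O(N^{2/r})$, so by (2.3) admissibility reduces to C1. For $V(x)=x^\gamma$, $0\le\gamma<1$, it reads

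$$\int_1^\infty\Big(\frac{\Gamma(x)}{x^{\rho}}\Big)^{p/(p+2\alpha)}\frac{dx}x<\infty,\qquad \rho=1+(1-\gamma)\,r\Big(\frac12+\frac\alpha p\Big). \tag{2.4}$$

In particular, $\Gamma(x)\sim x^\rho(\log x)^{-\beta}$ is admissible exactly when $\beta>1+2\alpha/p$.

For Lipschitz functions and bounded variances, $\rho=2+2/p$. If moreover $p=1$ and the $g_k$ are bounded, it suffices that $\underline D_n(\delta)$ grow like $n^{1/4}(\log n)^{3/4+\epsilon}$. An exponent below $2$ would call for $n^{1/2+\epsilon}$ when $G_n\asymp n$.

2.2. *Logarithmic moduli.* Let $V=1$ and $h(u)=(\log(1/u))^{-a}$ near $0$. Then $H(u)=u^{-1/a}$ near $0$, and $N(R)\asymp R(\log eR)^{-2a}$. If $a\le1/2$, then $J=\infty$ and no $\Gamma$ is admissible. If $a>1/2$, then for large $R$,

$$J^2\asymp R^{1/(2a)},\qquad B\asymp R^{1/(2a)}\int_1^{\sqrt N}\frac{v^{4/r-1/a-1}}{\log(ev)}\,dv .$$

This gives three regimes.

| Range | $\Gamma$ is admissible if and only if |
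|---|---|
| $1/2<a<r/4$ | $\Gamma(x)=o(x^{1+2a})$ |
| $1/2<a=r/4$ | $\Gamma(x)=o\big(x^{1+r/2}(\log\log x)^{-r/2}\big)$ |
| $a>r/4$ | $\int_1^\infty R(x)(\log eR(x))^{-2a}x^{-1-r/2}\,dx<\infty$ |

The cases $a>r/4$, $a=r/4>1/2$ and $a\le1/2$ show, respectively, that none of C1, C2 and C3 follows from the other two.

**3. Consistency in $M_Y$.** Let $\Omega_\infty$ be the event that $\mathrm{GRO}(\{\underline D_n(\delta)\})$ holds for all small enough $\delta$ of the form $1/j$.

PROPOSITION 3.1. *Fix $p\ge1$, $r\ge2$, $h$, $\Gamma$ and $V$.*

(a) *If $(\Gamma,V)$ is admissible, then in every model $M_Y$ satisfying $\mathrm{LIP}(h)$,*
$$\widehat\theta_n\to\theta_0\quad\text{a.s. on }\Omega_\infty .$$
*Moreover, for any nonnegative random sequence $\{x_n\}$, we have $D_n(\widehat\theta_n)=o(x_n)$ a.s. on $\mathrm{GRO}(\{x_n\})$.*

(b) *If $(\Gamma,V)$ is not admissible, there is a model $M_Y$ on $\Theta=[-3,3]^p$, with deterministic $f_k$ and independent symmetric errors, that satisfies $\mathrm{LIP}(h)$ and $P(\Omega_\infty)=1$ and has the following property. Almost surely, for infinitely many $n$, every minimizer of $S_n$ is at distance more than $1/2$ from $\theta_0$.*

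REMARK 3.1. Take $p=1$, $r=2$, $h(u)=u$, $V=1$ and $\Gamma(x)=x^4$ in (b). The model constructed below has $d_1(\theta)=-\theta$, so $\sum_kd_k^2/D_k^2\le2/\delta^2$ for $|\theta|\ge\delta$. It satisfies the conditions LIP, SI and VAR of [6], and the construction works equally on the open interval $(-3,3)$. Thus Propositions 3.1 and 5.1 of [6] fail even for one parameter and a fixed design.

PROOF OF PROPOSITION 3.1(a). Wu's decomposition [14] is

$$S_n(\theta)-S_n(\theta_0)=D_n(\theta)+2L_n(\theta).$$

It gives $D_n(\widehat\theta_n)\le2|L_n(\widehat\theta_n)|$. By Proposition 5.1, the right side is $o(D_n(\widehat\theta_n)+x_n)$ on $\mathrm{GRO}(\{x_n\})$. Hence $D_n(\widehat\theta_n)=o(x_n)$. With $x_n=\underline D_n(\delta)$, this forces $\|\widehat\theta_n-\theta_0\|<\delta$ eventually. $\square$

Part (b) is proved in Section 6.

**4. Consistency in the presence of a nuisance part.** Following [6], let

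$$E_{k-1}Y_k=f_k^{(1)}(\theta_0)+f_k^{(2)}(\theta_0,\nu_0),$$

and let $\widehat\theta_n$ minimize

$$S_n(\theta,\widehat\nu_n)=\sum_{k\le n}\big(Y_k-f_k^{(1)}(\theta)-f_k^{(2)}(\theta,\widehat\nu_n)\big)^2 .$$

Here $\widehat\nu_n$ is any random point of a fixed bounded subset of $\mathbb R^q$. Put

$$d_k^{(1)}(\theta)=f_k^{(1)}(\theta_0)-f_k^{(1)}(\theta),\qquad d_k^{(2)}(\theta,\nu)=f_k^{(2)}(\theta_0,\nu_0)-f_k^{(2)}(\theta,\nu),$$

and $d_k=d_k^{(1)}+d_k^{(2)}$. Define $D_n^{(i)}$ and $\underline D_n^{(1)}$ from $d_k^{(i)}$. Predictable nuisance estimates, of any dimension, can be absorbed into $d_k^{(2)}$ and do not count in $q$.

PROPOSITION 4.1. *Suppose that the $d_k$ satisfy $\mathrm{LIP}(h)$ in $(\theta,\nu)$ and that $(\Gamma,V)$ is admissible for $(p+q,r,h)$. Then $\widehat\theta_n\to\theta_0$ a.s. on the event where, for all small $\delta=1/j$, $\mathrm{GRO}(\{\underline D_n^{(1)}(\delta)\})$ holds and*

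$$\frac{D_n^{(2)}(\theta_0,\widehat\nu_n)}{\underline D_n^{(1)}(\delta)}+\sup_{\|\theta-\theta_0\|\ge\delta}\frac{D_n^{(2)}(\theta,\widehat\nu_n)}{D_n^{(1)}(\theta)}\longrightarrow0 .$$

PROOF. Apply Proposition 5.1 to the parameter $(\theta,\nu)$, with $x_n=\underline D_n^{(1)}(\delta)$. Uniformly in $\theta$,

$$S_n(\theta,\widehat\nu_n)-\sum_{k\le n}\eta_k^2=(1+o(1))D_n(\theta,\widehat\nu_n)+o(x_n).$$

At $\theta_0$ this is $o(x_n)$. On $\|\theta-\theta_0\|\ge\delta$ it is at least $(1-o(1))x_n$, by Minkowski's inequality. $\square$

**5. Uniform strong law of large numbers.** In this section $\{d_k\}$ is any predictable family satisfying $\mathrm{LIP}(h)$ on a bounded set $\Theta\subset\mathbb R^p$. It need not vanish at any point. By continuity, suprema and infima over subsets of $\Theta$ are measurable.

PROPOSITION 5.1. *If $(\Gamma,V)$ is admissible, then for every nonnegative random sequence $\{x_n\}$,*

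$$\sup_{\theta\in\Theta}\frac{|L_n(\theta)|}{D_n(\theta)+x_n}\longrightarrow0\qquad\text{a.s. on }\mathrm{GRO}(\{x_n\}).$$

This conclusion implies consistency, so by Proposition 3.1(b) admissibility is also necessary for it to hold in all models. It follows from the next inequality, which is proved in the Appendix.

PROPOSITION 5.2. *Let $\Theta\subset[0,1)^p$ and $R,y\ge1$. Suppose that, a.s., $E_{k-1}|\eta_k|^r\le1$ for all $k$ and $\sum_kg_k^2\le Ry$. For each $\epsilon\in(0,1]$ there are $\kappa,C_\epsilon>0$, depending only on $\epsilon,p,r$, such that $B(R)+J(R)^2\le\kappa y$ implies*

$$P\Big(\sup_{n,\theta}\,[L_n(\theta)-\epsilon D_n(\theta)]>\epsilon y\Big)\le C_\epsilon N(R)\,y^{-r/2}.$$

PROOF OF PROPOSITION 5.1. Rescaling $\Theta$ into $[0,1)^p$ multiplies the $g_k$ by a constant, by (2.1), and leaves GRO unchanged. Fix an integer $K$ and a rational $\epsilon\in(0,1]$. For $x=2^l$, put

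$$\eta_k'=\frac{\eta_k1\{\bar\sigma_k^2\le KV(x)\}}{\sqrt{KV(x)}},\qquad d_k'=\pm\frac{d_k1\{G_k\le K\Gamma(x)\}}{\sqrt{KV(x)}} .$$

The indicators are predictable. By C2 and C3, Proposition 5.2 applies to these variables for large $l$, with $R=R(x)$ and $y=y(x)$. By (2.3) the exceptional probabilities are summable. So a.s., for all large $l$,

$$|L_n(\theta)|\le\epsilon D_n(\theta)+\epsilon K2^l$$

for all $\theta$ and all $n$ such that $G_n\le K\Gamma(2^l)$ and $\bar\sigma_n^2\le KV(2^l)$.

If GRO holds with constant $K$, choose $l$ with $Kx_n\le2^l<2Kx_n$. Then eventually $|L_n(\theta)|\le\epsilon D_n(\theta)+2\epsilon K^2x_n$ for all $\theta$. Let $\epsilon\to0$. $\square$

**6. Necessity of the conditions.** We now prove Proposition 3.1(b). Constants in this section do not depend on $x$ or $l$.

Let $U=\{\|\theta\|\le1/2\}$, and let $F\subset[1,2]^p$ be compact. An *$(R,y)$-block* consists of finitely many deterministic functions $\phi_k$ on $\mathbb R^p$, vanishing on $U$ and having $h$-constants $\gamma_k$, and of independent symmetric variables $\xi_k$, such that

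$$E|\xi_k|^r\le C,\qquad\sum_k\gamma_k^2\le CRy,\qquad\max_F\sum_k\phi_k^2\le Cy. \tag{6.1}$$

The block *succeeds* if $\max_F\sum_k\xi_k\phi_k\ge cy$.

LEMMA 6.1. *Let $x_1\ge1$, $x_{l+1}\ge2x_l$ and $\sum_{j\le l}\Gamma(x_j)\le4\Gamma(x_l)$. Suppose there are $(R(x_l),y(x_l))$-blocks, with the same $F$, $c>0$ and $C$, whose success probabilities have infinite sum. Then a model as in Proposition 3.1(b) exists.*

PROOF. Multiply both the $\phi_k$ and the $\xi_k$ of block $l$ by $\sqrt{V(x_l)}$. Take $\theta_0=0$ and arrange the observations in stages, with all errors independent. Stage $l$ begins with $\lceil x_l\rceil$ rounds of $p$ linear observations. In each round the regression functions are $\theta_1,\dots,\theta_p$ and the errors are random signs. The stage ends with block $l$, used with $f_k=\phi_k$ and $\eta_k=A\xi_k$ for a constant $A$ chosen below.

If $m\geq 1$ rounds are complete at time $n$, then every block already begun has $x_l\le m$. Hence

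$$\underline D_n(\delta)\ge\delta^2m,\qquad G_n=O(\Gamma(m)),\qquad\bar\sigma_n^2=O(V(m)),$$

and $P(\Omega_\infty)=1$.

Let $M_l(\theta)$ be the sum of $\xi_k\phi_k(\theta)$ over the first $l$ blocks. Infinitely many blocks succeed a.s., and success of block $l$ gives $\max_F|M_l-M_{l-1}|\ge cx_l$. Therefore $\limsup_l\max_F|M_l|/x_l\ge c/2$. The two variables $\limsup_l\max_F(\pm M_l)/x_l$ are a.s. constant by the zero–one law, and they are equal by symmetry. So both are at least $c/2$.

At the end of stage $l$, consider $S_n(\theta)-S_n(0)=\sum_{k\le n}(f_k^2-2\eta_kf_k)(\theta)$. The linear observations contribute at most $C'x_l$ in absolute value, with $C'$ independent of $A$. The blocks contribute $0$ on $U$, and at most $2Cx_l-2AM_l(\theta)$ on $F$. For $A$ large, it follows that $\min_FS_n<\min_US_n$ infinitely often, a.s. $\square$

Below we write $R=R(x)$, $y=y(x)$ and $N=N(R)$.

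6.1. *Failure of C1.* Take $F=[1,2]^p$ and $M=\lfloor N^{1/p}\rfloor$. Divide $F$ into $M^p$ equal cubes with centers $c_k$, and put

$$\phi_k(\theta)=\sqrt y\,(1-2M\|\theta-c_k\|)^+ .$$

Let $\xi_k=\pm\sqrt y$ with probability $y^{-r/2}/2$ each, and $\xi_k=0$ otherwise. By (2.1), $\phi_k$ has $h$-constant $2\sqrt y/h(1/M)\le2\sqrt{Ry/N}$. Also $\sum_k\phi_k^2\le y$, so (6.1) holds. The block succeeds with $c=1$ if some $\xi_k$ is positive. Since $M^p\ge2^{-p}N$, this has probability at least a constant times $\min(1,\pi(x))$.

It remains to choose the $x_l$. By (2.3), $\sum_i\pi(2^i)=\infty$. Group the indices $i$ according to the value of $\lfloor\log_2\Gamma(2^i)\rfloor$. Within a group with first index $i_0$, we have $R(2^{i_0+j})\le2^{1-j}R(2^{i_0})$. By (2.2) and the monotonicity of $y$, the sum of $\pi(2^i)$ over the group is $O(\pi(2^{i_0}))$. The numbers $2^{i_0}$ therefore form a sequence to which Lemma 6.1 applies.

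6.2. *Preparation for the other two cases.* From now on assume C1. Then $y\to\infty$ and $N^{2/r}=o(y)$. It suffices to construct blocks for arbitrarily large $x$ with success probabilities bounded away from $0$, since Lemma 6.1 then applies along a sparse sequence.

Take the Cantor set

$$F=\Big\{\Big(1+2\sum_{m\ge1}b_m3^{-m},1,\dots,1\Big):b_m\in\{0,1\}\Big\},$$

and regard the digits $b_m$ as functions on $F$. Let $\phi$ be a function on $F$ with $h$-constant $\gamma$ and $|\phi|\le\gamma$. Setting $\phi=0$ on $U$ gives $h$-constant $2\gamma$ on $F\cup U$. Since $h$ is subadditive, McShane's formula $\inf_{\theta'\in F\cup U}\{\phi(\theta')+2\gamma h(\|\theta-\theta'\|)\}$ extends $\phi$ to $\mathbb R^p$ with this constant. So we need only define the $\phi_k$ on $F$.

Given an integer $I\ge0$ with $4^I\le R$, split the digit positions into the finite layers

$$\Lambda_I=\{m:\sqrt R\,h(3^{-m})\ge2^I\},\qquad\Lambda_j=\{m:2^j\le\sqrt R\,h(3^{-m})<2^{j+1}\},\quad j<I.$$

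Let $n_j=|\Lambda_j|$. For $i\le I$ we have $\sum_{j=i}^In_j=\lfloor H(2^i/\sqrt R)/\log3\rfloor$, so

$$H(2^i/\sqrt R)\le2\Big(1+\sum_{j=i}^In_j\Big). \tag{6.2}$$

Points of $F$ that differ in digit $m$ are at least $3^{-m}$ apart. Hence

$$2^j\le\sqrt R\,h(\|\theta-\theta'\|)\quad\text{if }\theta,\theta'\text{ differ in a digit of }\Lambda_j. \tag{6.3}$$

6.3. *Failure of C3.* Take $I=0$. By (6.2),

$$J(R)\le\sum_{i<0}2^i\sqrt{H(2^i/\sqrt R)}\le C\Big(1+\sum_{j\le0}2^j\sqrt{n_j}\Big).$$

So for some $c_1>0$ and arbitrarily large $x$, there is a finite set $\mathcal I$ of indices of nonempty layers with $\sum_{j\in\mathcal I}2^j\sqrt{n_j}\ge c_1\sqrt y$. This includes the case $J=\infty$.

Index the block by $k=(k_j)\in\prod_{j\in\mathcal I}\Lambda_j$, a set of size $M$. Let the $\xi_k$ be standard normal, and put

$$\phi_k=\sqrt{y/M}\,\sum_{j\in\mathcal I}2^jb_{k_j}.$$

Then $|\phi_k|\le2\sqrt{y/M}$, and by (6.3) $\phi_k$ has $h$-constant $2\sqrt{Ry/M}$ on $F$. Thus (6.1) holds.

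We have $\sum_k\xi_k\phi_k=\sum_{j\in\mathcal I}\sum_{m\in\Lambda_j}b_m\zeta_m$, where $\zeta_m$ is centered normal with variance $4^jy/n_j$. The maximum over $F$ is $X=\sum_m\zeta_m^+$. It satisfies $EX\ge c_1y/3$ and $\|X\|_2\le\sum_m\|\zeta_m^+\|_2\le2EX$. The Paley–Zygmund inequality gives $P(X\ge c_1y/6)\ge1/16$.

6.4. *Failure of C2.* Take $I=\lfloor\log_4N\rfloor$ and $w_i=2^{4i/r}/(2i+1)$. Since $\sum_{i=0}^jw_i\le Cw_j$, (6.2) gives

$$B(R)\le C\sum_{i=0}^Iw_iH(2^i/\sqrt R)\le C'\Big(N^{2/r}+\sum_{j=0}^Iw_jn_j\Big).$$

For $0\le j\le I$, choose in $\Lambda_j$ exactly $\lfloor n_j/(2j+1)\rfloor$ disjoint sets of $2j+1$ positions. Call them *words*, and give each the value $u=2^{4j/r}\le N^{2/r}$. The total value is at least $B(R)/C'-O(N^{2/r})$. Since $N^{2/r}=o(y)$, for some $c_1>0$ and arbitrarily large $x$ we can select words whose total value lies in $[c_1y,2c_1y]$.

Consider a selected word of layer $j$. For each of its $M=2^{2j+1}$ digit patterns $\beta$, include in the block the function

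$$\phi_\beta=\sqrt u\;1\{\text{the digits of the word equal }\beta\}.$$

Let $\xi_\beta=\pm\sqrt u$ with probability $1/M$ each, and $\xi_\beta=0$ otherwise. Then $E|\xi_\beta|^r=1$, and $\sum_\beta\phi_\beta^2=u$ on $F$. By (6.3), each $\phi_\beta$ has $h$-constant $2^{-j}\sqrt{Ru}\ge\sqrt u$ on $F$. The squares of these constants sum to $2Ru$. Summing over the words gives (6.1).

The words are disjoint, so their patterns can be chosen separately. Hence $\max_F\sum_k\xi_k\phi_k$ is the sum over the words of the independent variables $\sqrt u\max_\beta\xi_\beta$. Each has variance at most $u^2$, and mean

$$u\,[1-(1-1/M)^M-M^{-M}]\ge u/3 .$$

The sum has mean at least $c_1y/3$ and variance at most $2c_1yN^{2/r}=o(y^2)$. It therefore exceeds $c_1y/6$ with probability tending to $1$. This completes the proof of Proposition 3.1(b). $\square$

6.5. *Identically distributed errors.* In the bounded variance setting, the integral test remains necessary under much stronger assumptions.

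PROPOSITION 6.1. *If $r=2$, $V=1$ and C1 fails, the model in Proposition 3.1(b) can be chosen with i.i.d. errors and bounded $g_k$.*

PROOF. Start from the blocks of Section 6.1. Split the indices $l$ into consecutive finite groups such that $\sum\min(1,\pi(x_l))\ge2^j$ over the $j$th group, $j\ge1$. Choose increasing numbers $t_j$ such that $t_j^2$ is a power of $2$ exceeding every $x_l$ in that group. Let $\mu$ put mass $2^{-j-1}t_j^{-2}$ at each of $\pm t_j$, and the remaining mass at $0$. Its variance is $1$.

In a block $l$ of group $j$, replace each $\phi_k$ by $m=t_j^2/x_l$ copies of $\phi_k/\sqrt m$, with independent variables $\xi$ of law $\mu$. This preserves (6.1), and makes the $h$-constants at most $1$ if $t_j$ is large enough.

The block succeeds if the $m$ variables attached to some cube sum to at least $t_j$. By Lévy's inequality, for a given cube this has probability at least

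$$\tfrac14P\Big(\max_{i\le m}|\xi_i|\ge t_j\Big)\ge2^{-j-3}/x_l .$$

The success probability is thus at least a constant times $2^{-j}\min(1,\pi(x_l))$, and these numbers have infinite sum.

Finally, in Lemma 6.1 give the linear observations errors distributed as $A\xi$, with $\xi\sim\mu$. By the ordinary strong law, their contribution to $\sum_k\eta_kf_k$ is $o(x_l)$ uniformly on $\Theta$, so the proof of the lemma still applies. $\square$

# APPENDIX

PROOF OF PROPOSITION 5.2. Write $N=N(R)$, $\pi=Ny^{-r/2}$ and $\ell=\log(1/\pi)$. By enlarging $C_\epsilon$, we may assume that $\pi$ is smaller than any prescribed constant depending on $\epsilon,p,r$. In particular $\ell\ge1$. Constants $C$ depend only on $p$ and $r$. We show that, outside an event of probability $C_\epsilon\pi$,

$$L_n(\theta)-2\epsilon D_n(\theta)\le37\epsilon y\qquad\text{for all }n,\theta. \tag{A.1}$$

Applying this with $\epsilon/37$ in place of $\epsilon$ proves the proposition.

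*Step 1: a monotone chain.* For $i\ge0$, set

$$v_i=2^{-i}\sqrt N,\qquad a_i=v_i/\sqrt R,\qquad H_i=H(a_i).$$

Then $pH_0=\log N$, and $H_i\ge i\log2$ by (2.1). Partition $\Theta$ by the dyadic cubes whose side lies in $(e^{-H_i}/2,e^{-H_i}]$. These partitions are nested. The $i$th has at most $2^pe^{pH_i}$ cells, and $d_k$ oscillates by at most $g_ka_i$ on each cell.

If $Q$ is the cell of level $i$ containing $\theta$, define

$$d_{k,i}(\theta)=\inf_Qd_k^+-\inf_Qd_k^- .$$

This is predictable and constant on $Q$. It lies between $0$ and $d_k(\theta)$, is within $g_ka_i$ of $d_k(\theta)$, and moves monotonically toward $d_k(\theta)$ as $i$ increases. Put $\Delta_{k,0}=d_{k,0}$ and $\Delta_{k,i}=d_{k,i}-d_{k,i-1}$. For fixed $k$ and $\theta$ these increments have the same sign, so

$$\sum_{i\ge0}\Delta_{k,i}=d_k,\qquad\sum_{i\ge0}\Delta_{k,i}^2\le d_k^2,\qquad|\Delta_{k,i}|\le2g_ka_i\quad(i\ge1). \tag{A.2}$$

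The middle inequality lets all levels share the single offset $D_n$.

Choose the truncation levels $\tau_i=\epsilon^{-1}\min(v_i^2,v_i^{4/r})$. By (A.2),

$$\eta_kd_k-2\epsilon d_k^2\le[\eta_k\Delta_{k,0}-\epsilon\Delta_{k,0}^2]+\sum_{i\ge1}[(\eta_k\Delta_{k,i})\wedge\tau_i-\epsilon\Delta_{k,i}^2]+W_k, \tag{A.3}$$

where

$$W_k=\sum_{i\ge1}(\eta_k\Delta_{k,i}-\tau_i)^+-\epsilon d_k^2 .$$

We bound the sums over $k\le n$ of the three terms in (A.3) in turn.

*Step 2: level zero.* Fix a cell and put $T_n=\sum_{k\le n}\Delta_{k,0}^2$. The Burkholder–Rosenthal inequality [4, Theorem 2.11] states that martingale differences $X_k$ satisfy

$$E\sup_n\Big|\sum_{k\le n}X_k\Big|^r\le C\,E\Big[\Big(\sum_kE_{k-1}X_k^2\Big)^{r/2}+\sup_k|X_k|^r\Big].$$

For $X_k=\eta_k\Delta_{k,0}1\{T_k\le u\}$, the right side is at most $2Cu^{r/2}$.

Suppose that $\sum_{k\le n}\eta_k\Delta_{k,0}>\epsilon(y+T_n)$ for some $n$. Let $u$ be the least number $2^jy$, $j\ge0$, with $T_n\le u$. Then $y+T_n\ge u/2$, so $\sum_{k\le n}X_k>\epsilon u/2$. By Markov's inequality and summation over $j$, this has probability at most $C\epsilon^{-r}y^{-r/2}$.

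There are at most $2^pN$ cells. So outside an event of probability $C\epsilon^{-r}\pi$, the first term of (A.3) contributes at most $\epsilon y$.

*Step 3: the truncated increments.* Fix $i\ge1$, a cell of level $i$, and $c>0$. Put $\lambda=\tau_i^{-1}\log(1+c\tau_i)$ and $X_k=(\eta_k\Delta_{k,i})\wedge\tau_i$. The function $(e^u-1-u)/u^2$ is increasing, and $e^u-1-u\le u(e^u-1)$ for $u\ge0$. Hence

$$e^{\lambda X_k}\le1+\lambda X_k+\lambda cX_k^2 .$$

Since $E_{k-1}X_k\le0$ and $E_{k-1}X_k^2\le\Delta_{k,i}^2$, the process $\exp\{\lambda\sum_{k\le n}(X_k-c\Delta_{k,i}^2)\}$ is a supermartingale. So, with probability at least $1-e^{-t}$,

$$\sum_{k\le n}X_k\le c\sum_{k\le n}\Delta_{k,i}^2+\frac{\tau_it}{\log(1+c\tau_i)}\qquad\text{for all }n. \tag{A.4}$$

Take $t=t_i=pH_i+p+i+\ell$, so that $t_i\le CH_i+\ell$. With one deterministic choice of $c$ for each level, (A.4) holds for all levels and cells outside an event of probability $\pi$.

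For the levels with $v_i\ge2$, choose $c=\epsilon$. Their total contribution is at most

$$\epsilon^{-1}\sum_{v_i\ge2}\frac{v_i^{4/r}t_i}{\log(1+v_i^{4/r})}\le C\epsilon^{-1}\big(B(R)+N^{2/r}\ell\big).$$

Here the term containing $H_i$ is compared with the integral defining $B$ over $[v_i/2,v_i]$.

For the levels with $v_i<2$, choose $c=\sqrt{t_i/y}/(2v_i)$. We have $\sum_k\Delta_{k,i}^2\le4yv_i^2$ and $\tau_i/\log(1+c\tau_i)\le c^{-1}+\tau_i$. So the right side of (A.4) is at most $4v_i\sqrt{yt_i}+\epsilon^{-1}v_i^2t_i$. Comparison with the integral defining $J$ over $[v_i/4,v_i/2]$ gives

$$T:=\sum_{i\ge1,\ v_i<2}v_i\sqrt{t_i}\le C\big(J(R)+\sqrt\ell\,\big).$$

These levels thus contribute at most $4T\sqrt y+T^2/\epsilon\le\epsilon y+5T^2/\epsilon$.

Since $N^{2/r}=y\pi^{2/r}$, the second term of (A.3) contributes in all at most

$$\epsilon y+C\epsilon^{-1}\big(\kappa+\pi^{2/r}\log(1/\pi)\big)y .$$

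This is at most $2\epsilon y$ when $\kappa$ and $\pi$ are small enough.

*Step 4: the excess over the truncation levels.* We use two bounds on $W_k$. First,

$$W_k\le|\eta_kd_k|-\epsilon d_k^2\le\eta_k^2/\epsilon .$$

Second, by (A.2),

$$W_k\le\sum_{i\ge1}\big[(\eta_k\Delta_{k,i}-\tau_i)^+-\epsilon\Delta_{k,i}^2\big].$$

The $i$th summand is at most $2|\eta_k|g_ka_i$. It can be positive only if $|\eta_k\Delta_{k,i}|>\tau_i$ and $|\Delta_{k,i}|<|\eta_k|/\epsilon$, and then

$$2|\eta_k|g_ka_i>\tau_i,\qquad\eta_k^2>\epsilon\tau_i. \tag{A.5}$$

Condition (A.5) does not involve $\theta$. Let $i_k$ be the least $i\ge1$ that satisfies it, and put

$$z_k=(\epsilon y)^{-1}\min\big(\eta_k^2/\epsilon,\ 4|\eta_k|g_ka_{i_k}\big),$$

with $z_k=0$ if there is no such $i$. Summing the geometric series gives $W_k\le\epsilon yz_k$ for all $\theta$.

Under (A.5),

$$4|\eta_k|g_ka_i\le\frac{8\eta_k^2g_k^2v_i^2}{R\tau_i}\le\frac{8\epsilon g_k^2}{R}\max(\eta_k^2,|\eta_k|^r).$$

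The last inequality is immediate if $v_i\le1$. If $v_i>1$, it follows from $|\eta_k|>v_i^{2/r}$, which gives $v_i^{2-4/r}\le|\eta_k|^{r-2}$.

Next, let $s=1+r/2\ge2$. Since $a_{i_k}^2\le N/(4R)$,

$$(\epsilon yz_k)^s\le(\eta_k^2/\epsilon)^{s-2}\cdot4\eta_k^2g_k^2N/R .$$

These two estimates and $\sum_kg_k^2\le Ry$ yield, a.s.,

$$\sum_kE_{k-1}z_k\le16,\qquad\sum_kE_{k-1}z_k^s\le\pi':=4\epsilon^{-r}\pi. \tag{A.6}$$

We may assume $\pi'<1$. Put $\lambda=\frac12\log(1/\pi')$. Considering separately $\lambda z\le1$ and $\lambda z>1$ shows that

$$e^{\lambda(z\wedge1)}\le1+2\lambda z+e^\lambda(\lambda z)^s,\qquad z\ge0 .$$

The corresponding exponential supermartingale and (A.6) give

$$E\exp\Big\{\lambda\sum_k(z_k\wedge1)\Big\}\le\exp(32\lambda+\lambda^se^{-\lambda})\le Ce^{32\lambda}.$$

Also $P(\sup_kz_k>1)\le\pi'$. Therefore

$$P\Big(\sum_kz_k>34\Big)\le\pi'+Ce^{-2\lambda}=(1+C)\pi' .$$

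Outside this event, the third term of (A.3) contributes at most $34\epsilon y$. Adding the three contributions gives (A.1). $\square$
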